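# HORN INEQUALITIES AND A VANDERMONDE CONVOLUTION FOR CAPELLI EIGENVALUES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The eigenvalues of Capelli operators are Jack binomial coefficients. We prove that for every positive Jack parameter they satisfy a Vandermonde convolution with nonnegative terms, indexed by nonzero Littlewood–Richardson coefficients. In particular, they are superadditive on the Horn cone, which strengthens the monotonicity theorem of Chen and Sahi. A dual theorem is proved for Macdonald polynomials. The positivity conjectures of Stanley and Sahi, which motivate these results, are not settled here.

## 0. Introduction

Let $P_\lambda(x)$ be the Jack polynomial in $x=(x_1,\dots,x_N)$ with parameter $\theta=1/\alpha>0$, and put $\Omega_\lambda(x)=P_\lambda(x)/P_\lambda(1,\dots,1)$. The generalized binomial coefficients are defined by

$$\Omega_\lambda(1+x_1,\dots,1+x_N)=\sum_\kappa\binom{\lambda}{\kappa}\,\Omega_\kappa(x).\tag{0.1}$$

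They equal $P^*_\kappa(\lambda)/P^*_\kappa(\kappa)$, where $P^*_\kappa$ is the shifted Jack polynomial [8, 17].

For special values of $\theta$ these numbers are eigenvalues of Capelli operators [18]. The case $\theta=1$ gives the spectrum, on covariant modules, of Molev's central elements $\mathbb S_\kappa\in \mathrm U(\mathfrak{gl}(m|n))$, divided by the hook product $H(\kappa)$ [13]. The values $1/2$ and $2$ correspond to symmetric and skew-symmetric matrices. Jordan superalgebras are treated in [20].

The main open question about this family is whether it multiplies positively. This is known for $\theta=1$ [14, 15]. For general $\theta$ it was conjectured by Stanley [21] in top degree and by Sahi [19] in all degrees; see also [1, 3]. The difficulty is that a general $\theta$ comes with no representation theory. Chen and Sahi [3] obtained the first step, the monotonicity $\binom{\lambda}{\kappa}\ge\binom{\mu}{\kappa}$ for $\mu\subset\lambda$.

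Let $c^\lambda_{\mu\nu}$ be the ordinary Littlewood–Richardson coefficient. Our main result (Theorem 3.3) says that, for every $\theta>0$, one has $c^\lambda_{\mu\nu}\ne0$ if and only if there are numbers $G^\kappa_{\rho\sigma}\ge0$, vanishing unless $c^\kappa_{\rho\sigma}\neq 0$, such that

$$\binom{\lambda}{\kappa}=\sum_{\rho,\sigma}G^\kappa_{\rho\sigma},\qquad\qquad \binom{\mu}{\rho}\binom{\nu}{\sigma}=\sum_{\kappa}G^\kappa_{\rho\sigma}.\tag{0.2}$$

For $N=1$ this is the Vandermonde convolution.

To compare this with the conjectures, write $\Omega_\mu\Omega_\nu=\sum_\lambda f^\lambda_{\mu\nu}\Omega_\lambda$. Then (0.1) gives

$$\sum_\lambda f^\lambda_{\mu\nu}\binom{\lambda}{\kappa}=\sum_{\rho,\sigma}\binom{\mu}{\rho}\binom{\nu}{\sigma}f^\kappa_{\rho\sigma}.$$

If the $f^\lambda_{\mu\nu}$ are nonnegative and supported where $c^\lambda_{\mu\nu}\ne0$, as Stanley conjectured, this identity yields (0.2) on average over $\lambda$. We prove (0.2) unconditionally and for each $\lambda$. This falls short of the conjectures: our numbers $G$ depend on $(\mu,\nu,\lambda)$ and are not structure constants.

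First, we express the removal of a box for a rational $\theta$ through the case $\theta=1$ for a dilated diagram. This identity is due to Kerov [6].

Then we use the solution of Horn's problem [7, 9] to show that admissible moves of a dilated triple descend to the original triple. Combining the two facts transfers a statement about symmetric groups to every $\theta>0$, and (0.2) follows. Couplings on the Young graph which preserve other relations were used earlier in [2, 11].

Further, we derive inequalities for the Capelli eigenvalues. The simplest is

$$\binom{\lambda}{\kappa}\ge\binom{\mu}{\kappa}+\binom{\nu}{\kappa}\qquad\text{whenever } c^\lambda_{\mu\nu}\ne0,\ \kappa\neq\varnothing.$$

Finally, we prove a dual theorem, on adding boxes, for Macdonald polynomials with arbitrary $0<q,t<1$.

## 1. Binomial coefficients and dilation of diagrams

All partitions have length at most $N$ unless stated otherwise. We write $\lambda\pm e_i$ for the result of adding or removing a box in row $i$.

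We use the following known facts [10, 17, 19]. The coefficient $\binom{\lambda}{\kappa}$ belongs to $\mathbb Q(\theta)$. For $\theta>0$ it is finite, positive if $\kappa\subset\lambda$, and zero otherwise. One has $\binom{\lambda}{\varnothing}=\binom{\lambda}{\lambda}=1$ and $\binom{\lambda}{(1)}=|\lambda|$. If $\lambda-e_i$ is a partition, then $\binom{\lambda}{\lambda-e_i}$ equals

$$d_i(\lambda)=d_i(\lambda;\theta)=z_i\prod_{j\ne i}\frac{z_i-z_j-\theta}{z_i-z_j},\qquad z_i=\lambda_i+\theta(N-i).\tag{1.1}$$

The expression (1.1) is continuous in $\theta>0$ and vanishes exactly when $\lambda-e_i$ is not a partition. Terms involving such a $\lambda-e_i$ are omitted below.

By homogeneity, (0.1) gives

$$\Omega_\lambda(u+x_1,\dots,u+x_N)=\sum_\kappa u^{|\lambda|-|\kappa|}\binom{\lambda}{\kappa}\Omega_\kappa(x).$$

Differentiating at $u=0$ shows that $\sum_i\partial\Omega_\lambda/\partial x_i=\sum_i d_i(\lambda)\Omega_{\lambda-e_i}$. Differentiating at $u=1$ then gives

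$$(|\lambda|-|\kappa|)\binom{\lambda}{\kappa}=\sum_i d_i(\lambda)\binom{\lambda-e_i}{\kappa}\tag{1.2}$$

for all $\kappa$. In particular, $\sum_i d_i(\lambda)=|\lambda|$.

For $\theta=1$ the Frobenius formula for the dimension of the irreducible representation $V^\lambda$ of the symmetric group shows that

$$d_i(\lambda;1)=|\lambda|\,\frac{\dim V^{\lambda-e_i}}{\dim V^\lambda}.\tag{1.3}$$

**Definition 1.1.** Fix positive integers $k$ and $l$. The *dilation* $\tilde\lambda$ of $\lambda$ is the partition of length at most $lN$ obtained by multiplying each part by $k$ and repeating it $l$ times. The rows $l(i-1)+1,\dots,li$ form its $i$th *block*.

**Proposition 1.2** (cf. [6]). *Let $\theta=l/k$. Then*

$$d_{li}(\tilde\lambda;1)=kl\,d_i(\lambda;\theta),$$

*and $d_p(\tilde\lambda;1)=0$ if $l$ does not divide $p$.*

**Proof.** A box can be removed only from the last row of a block, which proves the second assertion. The coordinates (1.1) of the $j$th block of $\tilde\lambda$, taken with parameter $1$, are $kz_j+b$ with $b=l-1,\dots,0$. Therefore

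$$d_{li}(\tilde\lambda;1)=kz_i\prod_{b=1}^{l-1}\frac{b+1}{b}\ \prod_{j\ne i}\prod_{b=0}^{l-1}\frac{k(z_i-z_j)-b-1}{k(z_i-z_j)-b}.$$

The products over $b$ telescope to $l$ and to $(z_i-z_j-\theta)/(z_i-z_j)$, respectively. ∎

## 2. Horn inequalities and dilation

Call $\tau=(\mu,\nu;\lambda)$ *admissible* if $c^\lambda_{\mu\nu}\ne0$. This implies $\mu,\nu\subset\lambda$.

To a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,N\}$ attach the partition $\pi(I)=(i_r-r,\dots,i_1-1)$. A triple $h=(I,J,K)$ of $r$-element subsets, $1\le r<N$, is a *Horn triple* if $(\pi(I),\pi(J);\pi(K))$ is admissible. Set

$$S_h(\tau)=\sum_{i\in I}\mu_i+\sum_{j\in J}\nu_j-\sum_{p\in K}\lambda_p .$$

We need the following theorem of Klyachko [7] and Knutson–Tao [9]; see [4] for this formulation.

**Theorem 2.1.** *The triple $\tau$ is admissible if and only if $|\lambda|=|\mu|+|\nu|$ and $S_h(\tau)\ge0$ for all Horn triples $h$.*

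For a subset $I$, let $\tilde I\subset\{1,\dots,lN\}$ be the union of the blocks numbered by $I$. Put $\tilde h=(\tilde I,\tilde J,\tilde K)$ and $\tilde\tau=(\tilde\mu,\tilde\nu;\tilde\lambda)$.

**Proposition 2.2.** *If $\tau$ is admissible, then so is $\tilde\tau$. If $h$ is a Horn triple for $N$, then $\tilde h$ is a Horn triple for $lN$.*

**Proof.** By Theorem 2.1, multiplying all parts by a positive integer preserves admissibility. Since $c^{\lambda'}_{\mu'\nu'}=c^\lambda_{\mu\nu}$, so does repeating all parts equally often. This proves the first assertion.

For $1\le a\le l$, the element of $\tilde I$ in position $l(s-1)+a$ is $l(i_s-1)+a$. It exceeds its position by $l(i_s-s)$. So $\pi(\tilde I)$ is the dilation of $\pi(I)$ with both factors equal to $l$, and the second assertion follows from the first. ∎

The next proposition compares a move by one small box with a move by a whole $l\times k$ rectangle.

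**Proposition 2.3.** *Let $\tau=(\mu,\nu;\lambda)$ be admissible and $\varepsilon=\pm1$. Suppose that $\tau^\circ=(\mu+\varepsilon e_i,\nu;\lambda+\varepsilon e_j)$ consists of partitions. Suppose also that*

$$\tau^\bullet=(\tilde\mu+\varepsilon e_{i'},\ \tilde\nu;\ \tilde\lambda+\varepsilon e_{j'})$$

*is admissible for some row $i'$ of block $i$ and some row $j'$ of block $j$. Then $\tau^\circ$ is admissible. The same holds with the roles of $\mu$ and $\nu$ exchanged.*

**Proof.** Let $h$ be a Horn triple. We have $i'\in\tilde I$ exactly when $i\in I$, and $j'\in \tilde K$ exactly when $j\in K$. Hence there is $\delta\in\{-1,0,1\}$ such that

$$S_h(\tau^\circ)=S_h(\tau)+\delta,\qquad S_{\tilde h}(\tau^\bullet)=kl\,S_h(\tau)+\delta .$$

The integer $S_h(\tau)$ is nonnegative. If it is positive, then $S_h(\tau^\circ)\ge0$. If it is zero, then $S_h(\tau^\circ)=S_{\tilde h}(\tau^\bullet)$, which is nonnegative by Proposition 2.2 and Theorem 2.1.

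So $\tau^\circ$ satisfies all Horn inequalities, and Theorem 2.1 applies. The last assertion follows from $c^\lambda_{\mu\nu}=c^\lambda_{\nu\mu}$. ∎

## 3. Vandermonde convolution

We start with the removal of one box.

**Definition 3.1.** A *removal plan* for an admissible triple $(\mu,\nu;\lambda)$ is a pair of nonnegative $N\times N$ matrices $(a_{ij})$, $(b_{ij})$ such that

$$\sum_j a_{ij}=d_i(\mu),\qquad \sum_j b_{ij}=d_i(\nu),\qquad \sum_i(a_{ij}+b_{ij})=d_j(\lambda),\tag{3.1}$$

and the following conditions hold:

(a) if $a_{ij}>0$, then $(\mu-e_i,\nu;\lambda-e_j)$ is admissible;

(b) if $b_{ij}>0$, then $(\mu,\nu-e_i;\lambda-e_j)$ is admissible.

**Theorem 3.2.** *For every $\theta>0$, every admissible triple has a removal plan.*

**Proof.** Consider first $\theta=1$. Put $n=|\lambda|$ and $m=|\mu|$; we may assume $n>0$. Give $V^\lambda$ an invariant inner product. Choose an $S_m\times S_{n-m}$-submodule $U\cong V^\mu\otimes V^\nu$ of $V^\lambda$, and let $E$ be the orthogonal projection onto $U$.

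For $1\le p\le n$ we introduce two families of orthogonal projections of $V^\lambda$:

- $Q^p_j$ projects onto the component of type $\lambda-e_j$ for the stabilizer of $p$ in $S_n$.
- $R^p_i$ projects onto a component of $U$ for the stabilizer of $p$ in $S_m\times S_{n-m}$. Its type is $V^{\mu-e_i}\otimes V^\nu$ if $p\le m$, and $V^\mu\otimes V^{\nu-e_i}$ if $p>m$.

A projection is taken to be zero if its label is not a partition. The branching rule gives $\sum_jQ^p_j=1$ and $\sum_iR^p_i=E$. Set

$$a_{ij}=\frac1{\dim U}\sum_{p\le m}\operatorname{tr}\,Q^p_jR^p_i,\qquad b_{ij}=\frac1{\dim U}\sum_{p> m}\operatorname{tr}\,Q^p_jR^p_i .$$

The trace of a product of two orthogonal projections is nonnegative, so these numbers are nonnegative.

Summing over $j$ and using (1.3), we get the first two relations in (3.1). The operator $\sum_pQ^p_j$ commutes with $S_n$ and has trace $n\dim V^{\lambda-e_j}$. It is therefore the scalar $d_j(\lambda)$, and the third relation follows.

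If $a_{ij}>0$, then $Q^p_jR^p_i\ne0$ for some $p\le m$. This operator gives a nonzero $S_{m-1}\times S_{n-m}$-homomorphism from $V^{\mu-e_i}\otimes V^\nu$ to $V^{\lambda-e_j}$. This proves (a), and (b) is proved in the same way.

Now let $\theta=l/k$. By Proposition 2.2 the dilated triple is admissible, so it has a removal plan $(\tilde a,\tilde b)$ for the parameter $1$. By (3.1) and Proposition 1.2, an entry of $\tilde a$ or $\tilde b$ vanishes unless both of its indices are divisible by $l$. Put

$$a_{ij}=\frac{\tilde a_{li,lj}}{kl},\qquad b_{ij}=\frac{\tilde b_{li,lj}}{kl}.$$

Proposition 1.2 gives (3.1) for the parameter $\theta$. If $a_{ij}>0$, then $d_i(\mu)$ and $d_j(\lambda)$ are positive, so $\mu-e_i$ and $\lambda-e_j$ are partitions. Proposition 2.3 with $\varepsilon=-1$ now gives (a), and similarly (b).

Finally, approximate an arbitrary $\theta>0$ by rational numbers. The entries of the corresponding plans lie in $[0,n]$, so a subsequence converges. Relations (3.1) pass to the limit by continuity. Conditions (a) and (b) prescribe zero entries in positions which do not depend on $\theta$, so they pass to the limit too. ∎

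**Theorem 3.3.** *Let $\theta>0$. A triple of partitions $(\mu,\nu;\lambda)$ is admissible if and only if there are numbers $G^\kappa_{\rho\sigma}\ge0$, vanishing unless $(\rho,\sigma;\kappa)$ is admissible, such that*

$$\sum_{\rho,\sigma}G^\kappa_{\rho\sigma}=\binom{\lambda}{\kappa}\quad\text{for all }\kappa,\qquad\sum_\kappa G^\kappa_{\rho\sigma}=\binom{\mu}{\rho}\binom{\nu}{\sigma}\quad\text{for all }\rho,\sigma.\tag{3.2}$$

**Proof.** We construct an array $G(\tau)$ for each admissible $\tau=(\mu,\nu;\lambda)$ by induction on $n=|\lambda|$.

For $|\kappa|\ge n$, put $G^\kappa_{\rho\sigma}(\tau)=1$ if $(\rho,\sigma;\kappa)=\tau$, and $0$ otherwise. For $|\kappa|<n$, choose a removal plan for $\tau$ and put

$$G^\kappa_{\rho\sigma}(\tau)=\frac{1}{n-|\kappa|}\sum_{i,j}\Bigl(a_{ij}\,G^\kappa_{\rho\sigma}(\mu-e_i,\nu;\lambda-e_j)+b_{ij}\,G^\kappa_{\rho\sigma}(\mu,\nu-e_i;\lambda-e_j)\Bigr).$$

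By (a) and (b), only arrays of admissible triples occur on the right. So $G(\tau)$ is nonnegative and has the required support.

Relations (3.2) are clear for $|\kappa|\ge n$ and for $|\rho|+|\sigma|\ge n$. If $|\kappa|<n$, then the induction hypothesis, (3.1) and (1.2) give

$$\sum_{\rho,\sigma}G^\kappa_{\rho\sigma}(\tau)=\frac1{n-|\kappa|}\sum_jd_j(\lambda)\binom{\lambda-e_j}{\kappa}=\binom{\lambda}{\kappa}.$$

If $|\rho|+|\sigma|<n$, then only $\kappa$ with $|\kappa|=|\rho|+|\sigma|$ contribute to the second sum, and

$$(n-|\rho|-|\sigma|)\sum_\kappa G^\kappa_{\rho\sigma}(\tau)=\sum_id_i(\mu)\binom{\mu-e_i}{\rho}\binom{\nu}{\sigma}+\sum_id_i(\nu)\binom{\mu}{\rho}\binom{\nu-e_i}{\sigma}.$$

By (1.2) the right hand side is $(|\mu|-|\rho|+|\nu|-|\sigma|)\binom{\mu}{\rho}\binom{\nu}{\sigma}$. This completes the induction.

Conversely, suppose that such an array exists. Putting $x=(1,\dots,1)$ in (0.1) gives $\sum_\kappa\binom{\lambda}{\kappa}=2^{|\lambda|}$. Summing all entries of the array in two ways, we find $|\lambda|=|\mu|+|\nu|$.

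Since $\sum_\kappa G^\kappa_{\mu\nu}=1$, some $G^\kappa_{\mu\nu}$ is positive. For this $\kappa$ the triple $(\mu,\nu;\kappa)$ is admissible and $\binom{\lambda}{\kappa}>0$. Thus $\kappa\subset\lambda$ and $|\kappa|=|\lambda|$, so $\kappa=\lambda$. ∎

**Example.** For $\mu=(2)$, $\nu=(1)$ and $\lambda=(2,1)$ the nonzero entries with $|\kappa|=2$ are

$$G^{(2)}_{(2),\varnothing}=1,\qquad G^{(2)}_{(1),(1)}=\frac{\theta}{1+\theta},\qquad G^{(1,1)}_{(1),(1)}=\frac{2+\theta}{1+\theta}.$$

## 4. Inequalities for the Capelli eigenvalues

In this section $\theta>0$ and $(\mu,\nu;\lambda)$ is admissible.

**Corollary 4.1.** *Let $\mathcal A$ be a set of pairs of partitions and $\mathcal B$ a set of partitions.*

(i) *If $(\rho,\sigma)\in\mathcal A$ and $c^\kappa_{\rho\sigma}\ne0$ imply $\kappa\in\mathcal B$, then*

$$\sum_{(\rho,\sigma)\in\mathcal A}\binom{\mu}{\rho}\binom{\nu}{\sigma}\le\sum_{\kappa\in\mathcal B}\binom{\lambda}{\kappa}.$$

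(ii) *If $\kappa\in\mathcal B$ and $c^\kappa_{\rho\sigma}\ne0$ imply $(\rho,\sigma)\in\mathcal A$, then the opposite inequality holds.*

**Proof.** By (3.2), both sides are sums of entries of $G$. Under either hypothesis, every nonzero entry of the smaller sum occurs in the larger one. ∎

**Theorem 4.2.** *For every $\kappa\ne\varnothing$ one has*

$$\binom{\lambda}{\kappa}\ge\binom{\mu}{\kappa}+\binom{\nu}{\kappa}.\tag{4.1}$$

*Suppose that $\mu$ and $\nu$ are nonempty. Then the inequality is strict exactly when $\kappa\subset\lambda$ and $|\kappa|\ge2$. In that case the difference of the two sides is a quotient of polynomials in $\theta$ with nonnegative integer coefficients.*

**Proof.** Inequality (4.1) is Corollary 4.1(i) for $\mathcal A=\{(\kappa,\varnothing),(\varnothing,\kappa)\}$ and $\mathcal B=\{\kappa\}$.

Denote the difference of the two sides by $\Delta(\mu,\nu;\lambda)$. It vanishes if $\kappa\not\subset\lambda$ or $|\kappa|=1$. So let $\kappa\subset\lambda$ and $|\kappa|\ge2$. If $\kappa$ lies in neither $\mu$ nor $\nu$, then $\Delta=\binom{\lambda}{\kappa}>0$. By symmetry it remains to treat the case $\kappa\subset\mu$, and we use induction on $|\nu|$.

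For $|\nu|=1$ we have $\Delta=\binom{\lambda}{\kappa}-\binom{\mu}{\kappa}$. This is positive by [3, Theorem B], which gives strict monotonicity whenever $\mu\subsetneq\lambda$ and $\varnothing\ne\kappa\subset\lambda$.

For $|\nu|\ge2$ take a removal plan. Relations (1.2) and (3.1) give

$$(|\lambda|-|\kappa|)\,\Delta(\mu,\nu;\lambda)=\sum_{i,j}\Bigl(a_{ij}\,\Delta(\mu-e_i,\nu;\lambda-e_j)+b_{ij}\,\Delta(\mu,\nu-e_i;\lambda-e_j)\Bigr).$$

All terms on the right are nonnegative by (4.1). Some $b_{ij}$ is positive, because their sum is $|\nu|$. The corresponding term is positive by the induction hypothesis, since $\kappa\subset\mu\subset\lambda-e_j$. Hence $\Delta>0$.

Thus $\Delta\in\mathbb Q(\theta)$ is finite and positive on $(0,\infty)$. Write it in lowest terms as a quotient of two integer polynomials which are positive on $(0,\infty)$. By Pólya's theorem [5, §2.24], both acquire nonnegative coefficients after multiplication by a high power of $1+\theta$. ∎

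**Remark.** For every $\mu\subset\lambda$ there is a $\nu$ with $c^\lambda_{\mu\nu}\ne0$, so (4.1) contains the monotonicity for type A Jack polynomials from [3]. Admissibility cannot be replaced by $\mu,\nu\subset\lambda$ and $|\mu|+|\nu|=|\lambda|$. Indeed, for $\mu=\nu=\kappa=(2)$ and $\lambda=(2,1,1)$ one has $\binom{\lambda}{\kappa}=(1+3\theta)/(1+\theta)$, which is less than $2$ when $\theta<1$.

The Capelli operators for $\mathfrak{gl}(m|n)$ are labelled by the partitions in the $(m,n)$-hook, that is, those with $\kappa_{m+1}\le n$. Introduce the generating polynomial

$$Z^{m|n}_\lambda(u)=\sum_{\kappa_{m+1}\le n}\binom{\lambda}{\kappa}u^{|\kappa|}.$$

**Corollary 4.3.** *The following inequalities hold coefficientwise in $u$:*

$$Z^{m|n}_\lambda\le Z^{m|n}_\mu\,Z^{m|n}_\nu,\qquad\qquad Z^{m|n}_\mu\,Z^{m'|n'}_\nu\le Z^{m+m'|n+n'}_\lambda .$$

**Proof.** If $c^\kappa_{\rho\sigma}\ne0$, then $\rho,\sigma\subset\kappa$. Also $\kappa_{m+m'+1}\le\rho_{m+1}+\sigma_{m'+1}$, which is a Horn inequality with $r=1$. Apply parts (ii) and (i) of Corollary 4.1, respectively, in each degree. ∎

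## 5. Pieri rule for Macdonald polynomials

Now let $P_\lambda$ be the Macdonald polynomial in $N$ variables with parameters $0<q,t<1$, and put $\Omega_\lambda=P_\lambda(x)/P_\lambda(1,t,\dots,t^{N-1})$. The Pieri rule [12, VI.6] reads

$$\Omega_{(1)}\Omega_\lambda=\sum_ip_i(\lambda)\,\Omega_{\lambda+e_i},\qquad p_i(\lambda)=\frac{1-t}{1-t^N}\prod_{j\ne i}\frac{ty_i-y_j}{y_i-y_j},\qquad y_i=q^{\lambda_i}t^{N-i}.\tag{5.1}$$

The numbers $p_i(\lambda)$ are nonnegative and sum to $1$. One has $p_i(\lambda)>0$ exactly when $\lambda+e_i$ is a partition. Define $p^{(m)}(\lambda,\kappa)$ by

$$\Omega_{(1)}^m\,\Omega_\lambda=\sum_\kappa p^{(m)}(\lambda,\kappa)\,\Omega_\kappa.$$

**Theorem 5.1.** *Let $(\mu,\nu;\lambda)$ be admissible and $m\ge0$. There are numbers $W_{\rho\kappa}\ge0$, vanishing unless $(\rho,\nu;\kappa)$ is admissible, such that*

$$\sum_\kappa W_{\rho\kappa}=p^{(m)}(\mu,\rho),\qquad\qquad\sum_\rho W_{\rho\kappa}=p^{(m)}(\lambda,\kappa).$$

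*The same holds for Jack polynomials with any $\theta>0$.*

**Proof.** It suffices to treat $m=1$, since the general case follows by composing one-step arrays. So we need a nonnegative matrix $(w_{ij})$ with row sums $p_i(\mu)$ and column sums $p_j(\lambda)$, such that $w_{ij}>0$ only if $(\mu+e_i,\nu;\lambda+e_j)$ is admissible.

Consider first $q=t=v^2$. We use the following standard facts about the unitary modules $L_\lambda$ of $\mathrm U_v(\mathfrak{gl}_N)$ [16, Ch. 2].

- Their tensor products decompose with multiplicities $c^\lambda_{\mu\nu}$.
- Intertwiners carry a positive trace $\operatorname{Tr}$, compatible with partial traces.
- The trace of the identity of $L_\lambda$ is $D_\lambda=s_\lambda(v^{N-1},v^{N-3},\dots,v^{1-N})$.

For $q=t$ the Macdonald polynomials are Schur polynomials, so $p_i(\lambda)=D_{\lambda+e_i}/(D_{(1)}D_\lambda)$.

Choose an isometric intertwiner $\iota:L_\lambda\to L_\mu\otimes L_\nu$. Let $R_i$ be the orthogonal projection of $L_{(1)}\otimes L_\mu$ onto $L_{\mu+e_i}$. Let $Q_j$ be the orthogonal projection of $L_{(1)}\otimes L_\lambda$ onto $L_{\lambda+e_j}$. Put

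$$T_i=(1\otimes\iota^*)(R_i\otimes1)(1\otimes\iota),\qquad w_{ij}=\frac{\operatorname{Tr}\,Q_jT_i}{D_{(1)}D_\lambda}.$$

The operators $T_i$ are positive and sum to $1$. Hence $w_{ij}\ge0$ and $\sum_iw_{ij}=p_j(\lambda)$.

By Schur's lemma, the partial trace of $R_i$ over $L_{(1)}$ is the scalar $D_{\mu+e_i}/D_\mu$. So $\operatorname{Tr}T_i=D_\lambda D_{\mu+e_i}/D_\mu$, and $\sum_jw_{ij}=p_i(\mu)$.

If $w_{ij}>0$, then $(R_i\otimes1)(1\otimes\iota)Q_j$ is a nonzero intertwiner from $L_{\lambda+e_j}$ to $L_{\mu+e_i}\otimes L_\nu$. This gives the required admissibility.

Next let $q=u^k$ and $t=u^l$ with $0<u<1$. Consider (5.1) for $\tilde\lambda$, in $lN$ variables and with both parameters equal to $u$. The coordinates of block $j$ are $y_ju^b$ with $b=l-1,\dots,0$. A box can be added only in the first row of a block. For the first row of block $i$ the coefficient is

$$\frac{1-u}{1-u^{lN}}\ \prod_{b=0}^{l-2}\frac{u^{l-b}-1}{u^{l-b-1}-1}\ \prod_{j\ne i}\prod_{b=0}^{l-1}\frac{u^{l-b}y_i-y_j}{u^{l-b-1}y_i-y_j}.$$

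This telescopes to $p_i(\lambda)$, and the same calculation applies to $\mu$.

Take the matrix already constructed for the dilated triple, which is admissible by Proposition 2.2. Restrict it to the first rows of the blocks. The result has the required row and column sums, and it has the required support by Proposition 2.3 with $\varepsilon=1$.

The pairs $(u^k,u^l)$ are dense in $(0,1)^2$, so the general case follows by compactness, as in Theorem 3.2. The Jack case follows in the same way from the limit $t=q^\theta$, $q\to1$. ∎

**Corollary 5.2.** *For every $\nu$ and $m$ there are numbers $g^\kappa_{\rho\nu}\ge0$, indexed by $|\rho|=m$ and vanishing unless $c^\kappa_{\rho\nu}\ne0$, such that*

$$\sum_\kappa g^\kappa_{\rho\nu}=1,\qquad\qquad\Omega_{(1)}^m\,\Omega_\nu=\sum_{\rho,\kappa}p^{(m)}(\varnothing,\rho)\,g^\kappa_{\rho\nu}\,\Omega_\kappa .\tag{5.2}$$

**Proof.** Apply Theorem 5.1 to $(\varnothing,\nu;\nu)$ and divide $W_{\rho\kappa}$ by $p^{(m)}(\varnothing,\rho)>0$. ∎

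**Remark.** The structure constants of the polynomials $\Omega_\lambda$ also satisfy (5.2). The corollary shows that these equations have a nonnegative solution with the conjectured support for all parameters. Their solution is not unique in general, so the nonnegativity of the structure constants themselves does not follow.

## References

[1] P. Alexandersson and V. Féray, A positivity conjecture on the structure constants of shifted Jack functions, arXiv:1912.05203.

[2] A. Bufetov and V. Gorin, Stochastic monotonicity in Young graph and Thoma theorem, *Int. Math. Res. Not.* (2015), 12920–12940.

[3] H. Chen and S. Sahi, Interpolation polynomials, binomial coefficients, and symmetric function inequalities, arXiv:2403.02490.

[4] W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, *Bull. Amer. Math. Soc.* **37** (2000), 209–249.

[5] G. H. Hardy, J. E. Littlewood and G. Pólya, "Inequalities", 2nd edition, Cambridge University Press, 1952.

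[6] S. V. Kerov, Anisotropic Young diagrams and Jack symmetric functions, *Funct. Anal. Appl.* **34** (2000), 41–51.

[7] A. A. Klyachko, Stable bundles, representation theory and Hermitian operators, *Selecta Math.* **4** (1998), 419–445.

[8] F. Knop and S. Sahi, Difference equations and symmetric polynomials defined by their zeros, *Int. Math. Res. Not.* (1996), 473–486.

[9] A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I, *J. Amer. Math. Soc.* **12** (1999), 1055–1090.

[10] M. Lassalle, Une formule du binôme généralisée pour les polynômes de Jack, *C. R. Acad. Sci. Paris, Sér. I* **310** (1990), 253–256.

[11] Y. Li, Log-concavity of longest increasing subsequence, arXiv:2610.36483.

[12] I. G. Macdonald, "Symmetric functions and Hall polynomials", 2nd edition, Oxford University Press, 1995.

[13] A. Molev, Factorial supersymmetric Schur functions and super Capelli identities, *in* "Kirillov's Seminar on Representation Theory", Amer. Math. Soc. Transl. Ser. 2, **181** (1998), 109–137.

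[14] A. I. Molev, Littlewood–Richardson polynomials, *J. Algebra* **321** (2009), 3450–3468.

[15] A. I. Molev and B. E. Sagan, A Littlewood–Richardson rule for factorial Schur functions, *Trans. Amer. Math. Soc.* **351** (1999), 4429–4443.

[16] S. Neshveyev and L. Tuset, "Compact quantum groups and their representation categories", Soc. Math. France, Paris, 2013.

[17] A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, *Math. Res. Lett.* **4** (1997), 69–78.

[18] S. Sahi, The spectrum of certain invariant differential operators associated to a Hermitian symmetric space, *in* "Lie theory and geometry", Progr. Math. **123**, Birkhäuser, 1994, 569–576.

[19] S. Sahi, Binomial coefficients and Littlewood–Richardson coefficients for Jack polynomials, *Int. Math. Res. Not.* (2011), 1597–1612.

[20] S. Sahi, H. Salmasian and V. Serganova, The Capelli eigenvalue problem for Lie superalgebras, *Math. Z.* **294** (2020), 359–395.

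[21] R. P. Stanley, Some combinatorial properties of Jack symmetric functions, *Adv. Math.* **77** (1989), 76–115.
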